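\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Depth and orbifold pencils]
{Depth of characters via orbifold pencils without independence assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal, Cogolludo and Libgober bounded the depth of a torsion character of a
quasi-projective manifold from below in terms of strongly independent orbifold
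pencils with a common target. We remove both assumptions: for a character of
order $m$, the depths of any $n$ distinct pencils add up with a loss of at most
$(n-1)(n-2)/\varphi(m)$. A second inequality is non-trivial for every $n$. Both
are attained for every prime $m$, and no lower bound linear in $n$ holds for any
$m$. For complements of plane curves whose unramified components are rational,
we also determine the orders and weights for which pencils always compute the
depth. These include all characters of order two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex quasi-projective manifold and let $\chi$ be a
character of $\pi_1(X)$ of finite order $m\ge2$. Its \emph{depth} is
$d(\chi)=\dim H^1(X,\chi)$. The main geometric source of twisted cohomology
classes is provided by maps to orbifold curves, which account for all positive
dimensional components of the characteristic varieties \cite{arapura,acm}.
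A \emph{marked orbifold pencil} $(X,\chi)\to(\cC,\rho)$ is such a map together
with a character $\rho$ of $\pi_1^{\rm orb}(\cC)$ which pulls back to $\chi$
(see section~\ref{sec-prelim}). Given $n$ of them, one has a map
\begin{equation}\label{eq-map}
\bigoplus_{i=1}^n H^1(\cC_i,\rho_i)\longrightarrow H^1(X,\chi).
\end{equation}
We call the dimension $\delta$ of its kernel the \emph{defect} of the pencils.

The main theorem of Artal, Cogolludo and Libgober \cite[Theorem~1.3]{acl} has
two parts. The first says that $n$ strongly independent pencils with the same
target $(\cC,\rho)$ force $d(\chi)\ge n\,d(\rho)$. The second says that, if
$m=2$ and two is the only weight of $\chi$, then there are pencils for which
equality holds. In this paper we strengthen both parts.

Strong independence is a condition on homology which contains the assumption
$\delta=0$. Its rational version is also a hypothesis of the later splitting
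theorem for Albanese varieties in \cite{acl2}. Without such a hypothesis, the
closest result known to us concerns two pencils. Artal, Cogolludo and Matei
proved that a torsion character lying on distinct components of the $k$-th and
$l$-th characteristic varieties has depth at least $k+l$
\cite[Proposition~6.9]{acm}. Additivity fails for three components
\cite[Example~7.1]{acm}. Our first theorem treats any number of pencils with
arbitrary targets. We only ask them to be \emph{distinct}, meaning that no two
factor through the same pencil. Euler's function is denoted by $\varphi$.

\begin{theorem}\label{thm-main}
Let $\chi$ have order $m\geq 2$. Consider $n\ge2$ distinct marked orbifold
pencils $(X,\chi)\to(\cC_i,\rho_i)$, and assume $s:=\sum_i d(\rho_i)>0$.
\begin{enumerate}
\item The defect is at most $(n-1)(n-2)/\varphi(m)$. Hence
\begin{equation}\label{eq-first}
d(\chi)\ \ge\ s-\frac{(n-1)(n-2)}{\varphi(m)}.
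\end{equation}
\item Put $w=1$ if the $\rho_i$ have no weight other than one (for instance if
the $\cC_i$ are compact), $w=2$ if they have no weight other than two, and $w=3$
otherwise. Then
\begin{equation}\label{eq-second}
d(\chi)\ \ge\ \frac{s^2}{s+w\,n(n-2)/\varphi(m)}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $d(\chi)\ge\sum d(\rho_i)$ as soon as $\varphi(m)>(n-1)(n-2)$. In
particular, three distinct pencils can have positive defect only if
$m\in\{2,3,4,6\}$. The next theorem describes how sharp these bounds are.

\begin{theorem}\label{thm-sharp}
Each of the following occurs for $n$ distinct pencils with a common target.
\begin{enumerate}
\item If $n=m$ is an odd prime, or if $n=3$ and $m\in\{2,3,4,6\}$: equality in
both \eqref{eq-first} and \eqref{eq-second}, with $w=1$, on a surface whose
smooth compactifications have $b_1=0$. For $m\in\{2,3,4,6\}$, equality in
\eqref{eq-second} occurs for every $n\geq 2$.
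\item If $n\ge3$ is any multiple of $m$: $\delta=n(n-2)/m$.
\item If $m=n^2-3n+3$ is prime, so that $\varphi(m)=(n-1)(n-2)$: $\delta=1$.
For every large $m$: $\delta>0$ with $n\le\sqrt m+O(m^{1/4})$.
\item For every $m\ge2$ and arbitrarily large $n$: $d(\rho)=1$ and
$d(\chi)\le 10\,mn/\log_2n$.
\end{enumerate}
\end{theorem}

So for prime $m$ the least number of distinct pencils with positive defect is
asymptotic to $\sqrt m$. By (4), there is no order for which distinct pencils
satisfy $d(\chi)\ge c\,n\,d(\rho)$ with a constant $c=c(m)>0$.

We now turn to the second part of \cite[Theorem~1.3]{acl}. Say that the depth of
$\chi$ is \emph{attained by pencils} if, for some $n$, there are $n$ strongly
independent marked pencils with a common target $(\cC,\rho)$ and
$d(\chi)=n\,d(\rho)$.

\begin{theorem}\label{thm-attained}
Let $X=\bar X\setminus D$, where $D$ is a divisor on a projective manifold
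$\bar X$ with $H^0(\bar X,\Omega^2)=0$. Let $\chi$ have order $m\ge2$ and
positive depth. Assume:
\begin{itemize}
\item[$(*)$] each component of $D$ along which $\chi$ is unramified has a smooth
projective model without non-zero holomorphic $1$-forms.
\end{itemize}
Then the depth of $\chi$ is attained by pencils in each of the following cases:
\begin{enumerate}
\item $m=2$;
\item $m\in\{3,4,6\}$ and one is a weight of $\chi$;
\item one and two are both weights of $\chi$; here a single pencil suffices.
\end{enumerate}
For every other order and non-empty set of weights there is a character on a
plane curve complement which satisfies $(*)$ and has no marked pencil with
$d(\rho)>0$. Without $(*)$, both {\rm(1)} and {\rm(3)} fail for plane curves.
\end{theorem}

The assumptions on $(\bar X,D)$ hold for all hyperplane arrangements and all
arrangements of rational plane curves. For these, the weight condition in
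\cite[Theorem~1.3(2)]{acl} can therefore be dropped, provided that targets other
than $\CC_{2,2}$ are allowed. The main new case in Theorem~\ref{thm-attained} is
(3). For characters of pure weight one, the arguments go back to the work of
de~Franchis and Comessatti on cyclic multiple planes (see \cite{cc}); for the
elliptic targets see also \cite{cl}. A character of order ten without pencils
appears in \cite{ac,acl2}.

The proof of \eqref{eq-first} combines Bol's bound for the rank of a web
\cite{pp} with Galois conjugation. Pereira \cite{pereira} observed that relations
among logarithmic forms pulled back by pencils, possibly twisted, are abelian
relations, and used this to find webs of high rank. We use that observation in
the opposite direction, and our extremal examples are quotients of the classical
algebraic webs. The constant $w=1$ in \eqref{eq-second} comes from a global
argument with the Hodge index theorem.

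Two questions are not settled here. For fixed $m$ and large $n$, the upper bound
for $\delta$ and the examples in Theorem~\ref{thm-sharp}(2) differ by a factor
tending to $m/\varphi(m)$. Also, on plane curve complements the defect can be
positive for $m=10$ (Example~\ref{ex-ten}), but we do not know whether this
happens for infinitely many orders.

\section{Preliminaries}\label{sec-prelim}

\subsection{Logarithmic forms and weights}
Let $Y$ be a quasi-projective manifold and $\bar Y$ a smooth projective
compactification with normal crossing boundary. Denote by $A(Y)$ the space of
holomorphic $1$-forms on $\bar Y$, and by $L(Y)$ the space of $1$-forms with at
most logarithmic poles along the boundary. By \cite[\S3.2]{deligne}, these spaces
do not depend on $\bar Y$, consist of closed forms, and satisfy
\begin{equation}\label{eq-hodge}
H^1(Y,\CC)=L(Y)\oplus\overline{A(Y)}=A(Y)\oplus\overline{A(Y)}\oplus M(Y),
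\end{equation}
where $M(Y)=L(Y)\cap\overline{L(Y)}$, the intersection being taken in
$H^1(Y,\CC)$. Morphisms respect these decompositions. The subspace
$A(Y)\oplus\overline{A(Y)}=H^1(\bar Y,\CC)$ is defined over $\QQ$.

Now let $Y\to X$ be the cyclic cover defined by $\chi$, with group $G$. We regard
$\chi$ as a faithful character of $G$ and denote eigenspaces by subscripts. If a
representation of $G$ is defined over $\QQ$, then the eigenspaces of the
$\varphi(m)$ faithful characters are Galois conjugate, so they have the same
dimension. Hence, for any faithful $\psi$,
\[
d(\chi)=\dim H^1(Y,\CC)_\psi=d_1(\chi)+d_2(\chi),
\]
where $d_1(\chi)=\dim A(Y)_\psi+\dim A(Y)_{\bar\psi}$ and
$d_2(\chi)=\dim M(Y)_\psi$ do not depend on $\psi$. As in \cite{acl}, $k$ is a
\emph{weight} of $\chi$ if $d_k(\chi)>0$.

\begin{lemma}\label{lem-remove}
Let $G$ act on a quasi-projective manifold $Y'$ and let $Y\subset Y'$ be a dense
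invariant Zariski open set. If every divisorial component of $Y'\setminus Y$ has
a non-trivial stabilizer, then $H^1(Y,\CC)_\chi=H^1(Y',\CC)_\chi$.
\end{lemma}

\begin{proof}
Residues embed $H^1(Y,\CC)/H^1(Y',\CC)$ in the permutation representation on
these components, which contains no faithful character.
\end{proof}

\subsection{Orbifold pencils}
We work with the marked global quotient orbifold pencils of \cite[\S4]{acl},
described on the cover $Y$.

\begin{dfn}
A \emph{marked orbifold pencil} on $(X,\chi)$ is a non-constant $G$-equivariant
morphism $\Phi:Y\to C$ to a smooth connected curve on which $G$ acts faithfully.
Its \emph{target} $(\cC,\rho)$ is the orbifold $C/G$ with the character
$\pi_1^{\rm orb}(C/G)\to G\stackrel{\chi}{\to}\CC^*$.
\end{dfn}

The numbers $d(\rho)$, $d_1(\rho)$, $d_2(\rho)$ and the weights of $\rho$ are
defined as above, with $C$ in place of $Y$. By Lemma~\ref{lem-remove} it makes no
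difference whether the points with non-trivial stabilizer are removed from $C$.
The map $\Phi^*$ is injective on $H^1(C,\CC)$.

\begin{dfn}
Morphisms $\Phi_i:Y\to C_i$ to curves are \emph{distinct} if
$(\Phi_i,\Phi_j):Y\to C_i\times C_j$ is dominant for all $i\ne j$. Pencils
$\Phi_1,\dots,\Phi_n:Y\to C$ are \emph{strongly independent} if the induced map
$H_1(Y,\ZZ)\to H_1(C,\ZZ)^n$ is onto.
\end{dfn}

Pencils which are not distinct factor through one marked pencil, whose function
field is the algebraic closure of $\CC(C_i)$ in $\CC(Y)$. So any family can be
replaced by a family of distinct pencils without decreasing the image
of~\eqref{eq-map}.

\section{Relations among distinct pencils}

In the next two propositions, $Y$ is any quasi-projective manifold and
$\Phi_i:Y\to C_i$ are $n\ge2$ distinct morphisms to smooth curves. Given
subspaces $V_i\subset L(C_i)$, put
\[
N=\sum_i\dim V_i,\qquad r=\dim\sum_i\Phi_i^*V_i .
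\]

\subsection{A local estimate}
The first inequality below is Bol's bound, with its usual proof (cf.~\cite{pp}).

\begin{prop}\label{prop-local}
One has $N-r\le\binom{n-1}2$ and $N^2\le r\,\bigl(N+2n(n-2)\bigr)$.
\end{prop}

\begin{proof}
Take a general point $y\in Y$ and local coordinates $u_i$ on $C_i$ centered at
$\Phi_i(y)$. The covectors $\ell_i=d(u_i\circ\Phi_i)_y$ are pairwise
non-proportional. Filter $\bigoplus V_i$ by the least vanishing order of the
components at the points $\Phi_i(y)$. The $k$-th graded piece has dimension
$n_k\le n$, the number of $V_i$ containing a form of order exactly $k$, and
$\sum_k n_k=N$.

Suppose that $\sum\Phi_i^*\omega_i=0$, where $\omega_i=(c_iu_i^k+\cdots)du_i$.
The terms of lowest order give $\sum c_i\ell_i^{k+1}=0$ in the symmetric algebra.
Any $k+2$ or fewer of the powers $\ell_i^{k+1}$ are linearly independent, as one
sees by restricting to a general plane and using a Vandermonde determinant.
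Writing $c=n-2$ and $x_+=\max(x,0)$, we get
\begin{equation}\label{eq-jets}
N-r\le\sum_{k\ge0}(n_k-k-2)_+\le\sum_{k\ge0}\frac{n_k}{n}\,(c-k)_+ .
\end{equation}
This proves the first inequality, and also the second if $c=0$.

Let $c\ge1$. For $0\le t\le c$ one has
\[
(c+1-t)(t+2c)^2=4c^2(c+1)+4ct-(3c-1)t^2-t^3\le4c^2n .
\]
The numbers $n_k/n\in[0,1]$ add up to $N/n$, and $(c-k)_+$ is non-increasing.
So \eqref{eq-jets} gives
\[
N-r\le\int_0^{N/n}(c-\lfloor t\rfloor)_+\,dt
\le\int_0^{N/n}\frac{4c^2n}{(t+2c)^2}\,dt=\frac{2cnN}{N+2cn},
\]
which is the second inequality.
\end{proof}

\subsection{A global estimate}
For holomorphic forms the constant $2$ can be replaced by $1/2$. We apply the
Castelnuovo--Severi argument to each pair of pencils, with a polarization which
is balanced with respect to all of them. The classes of the forms
$\omega\wedge\bar\eta$ are a standard tool for irregular varieties; see for
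instance \cite{cp}.

\begin{prop}\label{prop-global}
If $V_i\subset A(C_i)$ for all $i$, then
$N^2\le r\,\bigl(N+\tfrac12n(n-2)\bigr)$.
\end{prop}

\begin{proof}
After compactifying, we may assume that $Y$ and the $C_i$ are projective. We may
also replace $Y$ by a general complete intersection surface, since the morphisms
remain distinct and $r$ is unchanged by the Lefschetz theorem. Let $F_i$ be the
class of a fiber of $\Phi_i$. Then $F_i^2=0$, and $e_{ij}:=F_i\cdot F_j>0$ for
$i\ne j$.

The function $(\sum t_iF_i)^2=\sum_{i\ne j}e_{ij}t_it_j$ attains a minimum on
$\{t_i>0,\ \prod t_i=1\}$. Indeed, it is constant if $n=2$. If $n\ge3$, an upper
bound for all products $t_it_j$ with $i\neq j$ bounds $1/t_k=\prod_{i\ne k}t_i$
for each $k$, and hence also each $t_k$. At a minimum, the number
$t_iF_i\cdot\sum_j t_jF_j$ does not depend on $i$. After rescaling we obtain a
real class $H=\sum t_iF_i$ with $H^2=1$ and $h_i:=H\cdot F_i=1/(nt_i)$. Summing
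over ordered pairs,
\begin{equation}\label{eq-balanced}
\sum_{i\ne j}\frac{e_{ij}}{h_ih_j}=n^2H^2=n^2 .
\end{equation}

Choose a basis of $V_i$ which is orthonormal for
$\int_{C_i}\sqrt{-1}\,\omega\wedge\bar\eta$, and let $\omega_{ia}$ be the
pull-backs of its elements. Then
$[\sqrt{-1}\,\omega_{ia}\wedge\bar\omega_{ia'}]=\delta_{aa'}F_i$. Fix $i\ne j$
and put
\[
\alpha_{ab}=[\sqrt{-1}\,\omega_{ia}\wedge\bar\omega_{jb}]\in H^{1,1}(Y),
\qquad z_{ab}=H\cdot\alpha_{ab}.
\]
The product of two holomorphic forms coming from the same curve is zero.
Therefore
\[
\alpha_{ab}\cdot F_i=\alpha_{ab}\cdot F_j=\alpha_{ab}\cdot\alpha_{a'b'}=0,\qquad
\alpha_{ab}\cdot\bar\alpha_{a'b'}=-\delta_{aa'}\delta_{bb'}\,e_{ij}.
\]
It follows that the orthogonal projection of $H$ to the span of $F_i$, $F_j$,
the $\alpha_{ab}$ and the $\bar\alpha_{ab}$ is the real class
\[
H'=\frac1{e_{ij}}\Bigl(h_jF_i+h_iF_j-\sum_{a,b}
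(\bar z_{ab}\alpha_{ab}+z_{ab}\bar\alpha_{ab})\Bigr).
\]
The class $H-H'$ is orthogonal to $F_i+F_j$, whose square is positive. By the
Hodge index theorem $(H-H')^2\le0$. Hence
$1\le H'^2=2(h_ih_j-\sum|z_{ab}|^2)/e_{ij}$, that is,
\begin{equation}\label{eq-pair}
\sum_{a,b}\frac{|z_{ab}|^2}{h_ih_j}\le1-\frac{e_{ij}}{2h_ih_j}.
\end{equation}

Let $P$ be the Gram matrix of the $N$ forms $\omega_{ia}/\sqrt{h_i}$ for the
Hermitian form $H\cdot[\sqrt{-1}\,\omega\wedge\bar\eta]$. Its rank is at most $r$
and its diagonal blocks are identity matrices. By \eqref{eq-pair} and
\eqref{eq-balanced},
\[
\tr P^2\le N+n(n-1)-\tfrac12n^2=N+\tfrac12n(n-2).
\]
Finally $N^2=(\tr P)^2\le r\tr P^2$, by the Cauchy--Schwarz inequality for the
non-zero eigenvalues of $P$.
\end{proof}

\subsection{Distinct orbifold pencils and depth}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $K$ be the kernel of $\bigoplus H^1(C_i,\CC)\to H^1(Y,\CC)$. By
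\eqref{eq-hodge}, $K=K_L\oplus\overline{K_A}$, where $K_L$ and $K_A$ are the
kernels on $\bigoplus L(C_i)$ and $\bigoplus A(C_i)$. Each has dimension at most
$\binom{n-1}2$ by Proposition~\ref{prop-local}. Moreover, $K$ is a representation
of $G$ defined over $\QQ$, and $\delta=\dim K_\chi$. Thus
\begin{equation}\label{eq-total}
\varphi(m)\,\delta\le\dim K\le(n-1)(n-2),
\end{equation}
which proves (1).

For (2), put $s_k=\sum_id_k(\rho_i)$ and $\nu=n(n-2)/\varphi(m)$. Let $V_i$ be
the sum of the faithful eigenspaces of $A(C_i)$. Then $N=\varphi(m)s_1/2$ and
$r\le\varphi(m)d_1(\chi)/2$, so Proposition~\ref{prop-global} gives
\[
s_1^2\le d_1(\chi)\,(s_1+\nu).
\]
Next let $V_i$ be the sum of the faithful eigenspaces of $M(C_i)$. Then
$N=\varphi(m)s_2$ and $r\le\varphi(m)d_2(\chi)$, so Proposition~\ref{prop-local}
gives
\[
s_2^2\le d_2(\chi)\,(s_2+2\nu).
\]
These are the cases $w=1$ and $w=2$. Adding their square roots and using the
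Cauchy--Schwarz inequality, we get $s^2\le d(\chi)(s+3\nu)$ in general.
\end{proof}

\section{Characters whose depth is attained by pencils}

In this section $(X,\chi)$ satisfies the assumptions of
Theorem~\ref{thm-attained}, including $(*)$. We write $A,L,M$ for
$A(Y),L(Y),M(Y)$. The following lemma extends an argument of de~Franchis to
logarithmic forms.

\begin{lemma}\label{lem-wedge}
If $\psi$ is faithful, $\omega\in A_\psi$ and $\eta\in L_{\bar\psi}$, then
$\omega\wedge\eta=0$.
\end{lemma}

\begin{proof}
The form $\omega\wedge\eta$ is invariant, so it descends to a regular $2$-form
$\theta$ on $X$. Let $D_0$ be a component of $D$, and let $E$ be a prime divisor
above it in the normalization of $\bar X$ in $\CC(Y)$. At a general point of $E$,
the form $\omega$ is regular and $\eta$ has at most a logarithmic pole, with
constant residue.

If some $g\ne1$ stabilizes $E$, then $g^*\eta=\bar\psi(g)\eta$ and $\eta$ have
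the same residue along $E$, which must vanish. Otherwise $\chi$ is unramified
along $D_0$ and $E\to D_0$ is birational. Then $\omega$ restricts to zero on $E$
by $(*)$, so $\omega\wedge dt/t$ is regular for a local equation $t$ of $E$.

In both cases $\omega\wedge\eta$ has no pole along $E$. In suitable coordinates
the cover is $(t,z)\mapsto(t^e,z)$, under which a form with a pole pulls back to
a form with a pole. Hence $\theta$ has no pole along $D_0$. It follows that
$\theta\in H^0(\bar X,\Omega^2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-attained}, cases {\rm(1)--(3)}]
Assume first that, for some faithful $\psi$, there are linearly independent forms
$\omega\in A_\psi$ and $\eta\in L_{\bar\psi}$. This holds in case (3), where one
can take $\eta\in M_{\bar\psi}$. We follow the Castelnuovo--de~Franchis argument.
By Lemma~\ref{lem-wedge}, $\eta=h\omega$ for a non-constant rational function
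$h$, and $dh\wedge\omega=0$ because both forms are closed. The field
\[
\{f\in\CC(Y)\mid df\wedge\omega=0\}
\]
is the algebraic closure of $\CC(h)$ in $\CC(Y)$. It is $G$-invariant, and it is
the function field of a smooth projective curve $\bar C$. Any closed rational
$1$-form whose product with $\omega$ vanishes can be written as $f\,dh$ with
$df\wedge dh=0$, so it comes from $\bar C$. By Lemma~\ref{lem-wedge} this applies
to all forms in $L_{\bar\psi}$. It also applies to all forms in $A_\psi$, since
their products with $\eta$ vanish.

A pole of order $k\ge1$ on $\bar C$ pulls back to a pole of order $e(k-1)+1$
along a fiber component of multiplicity $e$. So $\omega$ comes from a holomorphic
form on $\bar C$. Therefore $G$ acts faithfully on $\bar C$, the genus of
$\bar C$ is positive, and $Y\dashrightarrow\bar C$ is a morphism. Let $C$ be its
image. The same remark on poles shows that $L_{\bar\psi}$ and $A_\psi$ come from
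$L(C)$ and $A(C)$. Hence
$H^1(Y,\CC)_{\bar\psi}=L_{\bar\psi}\oplus\overline{A_\psi}$ comes from $C$, and
$d(\chi)=d(\rho)$. The general fiber of $Y\to C$ is connected, so
$H_1(Y,\ZZ)\to H_1(C,\ZZ)$ is onto. The depth is thus attained by one pencil.

If there is no such pair $\omega,\eta$, we are in one of these situations:
\begin{enumerate}
\item[(i)] $m=2$, one is the only weight, and $\dim A_\chi=1$;
\item[(ii)] $m\in\{3,4,6\}$, one is the only weight, and $A_\chi=0$ or
$A_{\bar\chi}=0$;
\item[(iii)] $m=2$ and two is the only weight.
\end{enumerate}
Let $\sigma$ generate $G$. Let $\Lambda\subset H^1(Y,\ZZ)$ be the lattice of
classes lying in the sum of the faithful eigenspaces. It is saturated. So pencils
$\Phi_1,\dots,\Phi_n:Y\to C$ which induce an isomorphism
$H^1(C,\ZZ)^n\to\Lambda$ are strongly independent, and $d(\chi)=n\,d(\rho)$. It
remains to construct them.

In cases (i) and (ii), $\Lambda$ is a Hodge substructure of $H^1(\bar Y,\ZZ)$. In
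(i) it has rank two. In (ii) it is a free module over the principal ideal domain
$\ZZ[\mu_m]$, and its Hodge decomposition is its decomposition into eigenspaces.
In both cases $\Lambda\cong H^1(C,\ZZ)^n$ as a Hodge structure with $G$-action,
where $C$ is an elliptic curve on which $G$ acts faithfully, fixing the origin.
The Albanese map gives morphisms $\Phi_i:Y\to C$ inducing this isomorphism. Each
$\Phi_i\circ\sigma-\sigma\circ\Phi_i$ is constant. Since $1-\sigma$ is surjective
on $C$, a translate of $\Phi_i$ is equivariant.

Case (iii) is that of \cite[Theorem~1.3(2)]{acl}. Here $\Lambda\subset L$. A
basis $\eta_1,\dots,\eta_n$ of $\Lambda$ defines invertible regular functions
$\Phi_i=\exp(2\pi\sqrt{-1}\int\eta_i)$. Each $\Phi_i\cdot\sigma^*\Phi_i$ is
constant, and can be made equal to $1$ by rescaling $\Phi_i$. So we may take
$C=\CC^*$ with the involution $u\mapsto u^{-1}$.
\end{proof}

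The last two assertions of Theorem~\ref{thm-attained} are proved in
section~\ref{sec-none}.

\section{Examples}

Let a cyclic group $G$ of order $m$ act faithfully on a connected
quasi-projective manifold. We associate with it a pair $(X,\chi)$ by letting $Y$
be the locus where the action is free, $X=Y/G$, and $\chi$ a faithful character
of $G$. Sections~\ref{sec-collinear}--\ref{sec-many} prove
Theorem~\ref{thm-sharp}.

\subsection{Collinear points on a plane curve}\label{sec-collinear}
Let $\Gamma$ be the normalization of an irreducible plane curve of degree $n\ge3$
which is invariant under $G\subset{\rm PGL}_3(\CC)$. The ordered $n$-tuples
$(p_1,\dots,p_n)$ cut out by transversal lines form an \'etale $S_n$-cover of an
open subset of the dual plane $\check\PP^2$. It is connected, since the monodromy
group of the general line section is $S_n$ \cite[Ch.~III, \S1]{acgh}. The group
$G$ acts on it, and the maps $\Phi_i=p_i$ are $n$ marked pencils with target
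$\Gamma/G$. They are distinct because any two points lie on a line. By Abel's
theorem $\sum\Phi_i^*\omega=0$ for all $\omega\in A(\Gamma)$. So the kernel $K$
in \eqref{eq-total} contains a diagonal copy of $H^1(\Gamma,\CC)$, and
\[
\delta\ge d(\rho).
\]
If the plane curve is smooth, this copy has dimension $(n-1)(n-2)$. Then it is
all of $K$ by \eqref{eq-total}, and $\delta=d(\rho)$.

\begin{example}\label{ex-homology}
Let $m$ divide $n$, and let $\Gamma$ be the smooth curve $z^n=f(x,y)$, where $f$
is a square-free form of degree $n$ and $\mu_m$ acts on $z$. The action is free
outside the $n$ fixed points on $z=0$, whose complement has Euler characteristic
$-n(n-2)$. By Lemma~\ref{lem-remove}, $\delta=d(\rho)=n(n-2)/m$. This proves
Theorem~\ref{thm-sharp}(2).
\end{example}

\begin{example}
The smooth curve $x^{n-1}y+y^{n-1}z+z^{n-1}x=0$ is invariant under
$(x,y,z)\mapsto(\zeta^{n-1}x,\zeta y,z)$, where $\zeta$ has order $m=n^2-3n+3$.
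This automorphism has fixed points, so it acts non-trivially on
$H^1(\Gamma,\QQ)$, which has dimension $m-1$. If $m$ is prime, then
$\delta=d(\rho)=1$.

For arbitrary large $m$, put $u=\lceil\sqrt m\,\rceil$,
$k=\lfloor\sqrt{u^2-m}\rfloor$ and $c=u^2-k^2-m$. Then $0\le c\le2k$ and
$k^2<2u$. The curve
\[
1+x^{u+k}y+x^cy^{u-k}=0
\]
has degree $n=u+k+1=\sqrt m+O(m^{1/4})$. In $(\CC^*)^2$ it is the preimage of a
line with three punctures under an isogeny whose kernel $G$ is cyclic of order
$m$. The fundamental group of that line maps onto $\ZZ^2$, so the curve is
irreducible. At most $3n<m$ points of $\Gamma$ lie over the punctures, so all of
them have non-trivial stabilizers. Lemma~\ref{lem-remove} gives $d(\rho)=1$, and
hence $\delta\ge1$. This proves Theorem~\ref{thm-sharp}(3).
\end{example}

\begin{example}\label{ex-ten}
Take the quintic $y^2=x^5+1$, with $G=\mu_5\times\mu_2$ acting on $(x,y)$. Its
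genus is two and $dx/y$ has a faithful character, so $d(\rho)=1$. The abscissas
$x_i$ of its points on a line $y=ax+b$ are the roots of $T^5+1-(aT+b)^2$. They
define a point of the smooth quadric surface $Q=\{e_1=e_2=0\}\subset\PP^4$, where
$e_k$ is the $k$-th elementary symmetric function. Conversely, take a general
point of $Q$ and write $\prod(T-x_i)=T^5+c_2T^2+c_1T+c_0$. The numbers
$\lambda x_i$ come from a line exactly when $\lambda^5(c_0-c_1^2/4c_2)=1$, and
then $(a,b)$ is determined up to sign. These ten solutions form one $G$-orbit.
So $X$ is birational to $Q$, and it contains an open set isomorphic to a plane
curve complement. On that complement we have five distinct pencils with $m=10$
and $\delta>0$.
\end{example}

\subsection{Cases of equality}
Let $m\in\{2,3,4,6\}$, let $G$ act faithfully on an elliptic curve $C$ fixing the
origin, and let it act diagonally on $C\times C$. The pencils
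$(p,q)\mapsto p+kq$, $1\le k\le n$, are distinct. One has $d(\rho)=2/\varphi(m)$
and, by Lemma~\ref{lem-remove}, $d(\chi)=4/\varphi(m)$. So \eqref{eq-second} is
an equality for all $n$, and \eqref{eq-first} is an equality for $n=3$. There are
no non-zero invariant holomorphic $1$-forms, so $b_1(\bar X)=0$. The remaining
cases of Theorem~\ref{thm-sharp}(1) follow from the next result, with $n$ prime.

\begin{prop}
Let $m=n\ge4$, and let $\Gamma$ be as in Example~\ref{ex-homology} with $f$
general. On a suitable birational model of the surface of
section~\ref{sec-collinear}, one has $d(\rho)=n-2$, $d(\chi)=(n-1)(n-2)$ and
$b_1(\bar X)=0$.
\end{prop}

\begin{proof}
Let $S\subset\check\PP^2\times\Gamma^n$ be the surface of all
$(\ell,p_1,\dots,p_n)$ with $\ell\cdot\Gamma=\sum p_i$. It is irreducible and
finite over $\check\PP^2$. We first resolve its singularities. Put $o=[0:0:1]$.

A line not through $o$ has an equation $z=l(x,y)$. Over these lines, $S$
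parametrizes a linear form $l$ together with an ordering of the roots of $f-l^n$.
The non-zero binary forms $g$ of degree $n$ with ordered roots form a smooth
variety, namely a $\CC^*$-bundle over $(\PP^1)^n$. This part of $S$ is the fiber
over $f$ of the map $(g,l)\mapsto g+l^n$, so it is smooth for general $f$.

A line through $o$ is either transversal to $\Gamma$, in which case $S$ is
\'etale over it, or meets $\Gamma$ at a single point, lying on $z=0$. In affine
coordinates centered at such a point, $\Gamma$ is $x=\gamma(z^n)$ with
$\gamma(0)=0\ne\gamma'(0)$. Near the corresponding point, $S$ is the set of
$(z_1,\dots,z_n)$ such that the remainder of $\gamma(T^n)$ modulo $\prod(T-z_i)$
has degree at most one. These are $n-2$ equations whose initial forms are
non-zero multiples of $e_1,\dots,e_{n-2}$. A point of
$E=\{e_1=\dots=e_{n-2}=0\}\subset\PP^{n-1}$ consists of the roots of a polynomial
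$R=T^n-aT-b\ne T^n$. At least $n-1$ of them are different, since $nR-TR'$ is
non-zero of degree at most one. Replacing the $e_k$ by power sums, the Jacobian
criterion shows that $E$ is a smooth complete intersection curve. Thus blowing up
these $n$ points of $S$ gives a smooth surface $\tilde S$ with an action of
$G\times S_n$. Each $z_i-z_j$ has only finitely many zeros on $E$.

Consider the cross-ratio
\[
\kappa=\frac{(p_1-p_2)(p_3-p_4)}{(p_1-p_3)(p_2-p_4)}
\]
of four points of $\ell$, and let $Z$ and $Z'$ be its divisors of zeros and poles
on $\tilde S$. They contain no exceptional curve. A general tangent line of
$\Gamma$ has a single, simple tangency. So the support of $Z$ is the strict
transform of $\{p_1=p_2\}\cup\{p_3=p_4\}$, and that of $Z'$ is the strict
transform of $\{p_1=p_3\}\cup\{p_2=p_4\}$. The flexes of $\Gamma$ have total
weight $3n(n-2)$, and those on $z=0$ contribute only $n(n-2)$. Any other flex
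gives a smooth point of $S$ with $p_1=p_2=p_3$. Hence $Z^2=Z\cdot Z'>0$.

Suppose that both transpositions $(12)$ and $(34)$ act by $-1$ on a form
$\eta\in A(\tilde S)$. Each component of $Z$ is fixed pointwise by one of them,
so $\eta$ restricts to zero on it. The class $[\sqrt{-1}\,\eta\wedge\bar\eta]$ is
therefore orthogonal to $Z$, and its square is zero. By the Hodge index theorem
it vanishes, so $\eta=0$.

By Young's rule \cite[\S4.3]{fh}, the irreducible representation of $S_n$
indexed by a partition contains a non-zero vector on which $(12)$ and $(34)$ act
by $-1$ if and only if the conjugate partition dominates $(2,2,1^{n-4})$. The
only exceptions are the trivial and the standard representations. Hence
$A(\tilde S)$ is a sum of copies of these two, and it is spanned by forms
invariant under the stabilizer of some index $i$. The quotient of $\tilde S$ by
that stabilizer is birational to a $\PP^1$-bundle over $\Gamma$, with projection
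$p_i$. We conclude that
\[
H^1(\tilde S,\CC)=\sum_i\Phi_i^*H^1(\Gamma,\CC).
\]
Let $(X,\chi)$ be associated with $\tilde S$. By Lemma~\ref{lem-remove} and
Example~\ref{ex-homology}, $d(\chi)=n\,d(\rho)-\delta=(n-1)(n-2)$. Since
$\Gamma/G=\PP^1$, the space $H^1(\tilde S,\CC)$ has no non-zero invariants, and
so $b_1(\bar X)=0$.
\end{proof}

\subsection{Many pencils and small depth}\label{sec-many}
We prove Theorem~\ref{thm-sharp}(4). Fix $m\ge2$ and $r\ge1$. Let $a_k,b_k$, for
$1\le k\le r$, be independent variables. Let $\lambda_{k1},\dots,\lambda_{km}$ be
the roots of $T^m-a_kT-b_k$, and let $F$ be the field generated over $\CC$ by all
these roots. Denote by $U_e\subset F$ the set of $m$-th powers of the monomials
of degree $e$ in the $\lambda_{kj}$. For $e\le4mr$,
\[
|U_e|\le\binom{5mr}{mr}\le(5^5/4^4)^{mr}<2^{4mr}.
\]
Since $|U_0|=1$, there is an $e<4mr$ with $|U_{e+1}|\le2|U_e|$. Fix such an $e$.

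Let $B$ be a smooth affine model of $F$ on which the $a_k$, the $\lambda_{kj}$
and the differences of different elements of $U_{e+1}$ are invertible regular
functions. Put
\[
Y=\{(t,p)\in\CC^*\times B\mid t^m\ne v(p)\text{ for all }v\in U_{e+1}\},
\]
with $G=\mu_m$ acting on $t$. Then $X=Y/G$ is a topological fiber bundle over
$B$. The fiber is $\CC^*$ minus $|U_{e+1}|$ points, and $\chi$ is non-trivial on
it. The Leray spectral sequence gives $d(\chi)\le|U_{e+1}|$.

For each $k$ and each element $u^m\in U_e$, with a chosen monomial $u$, consider
the equivariant morphism $Y\to\PP^1$ given by
\[
x=\frac{a_k\,(t/u)}{(t/u)^m-b_k}.
\]
The equality $x^m=1$ would imply $t^m=(u\lambda_{kj})^m$ for some $j$, which is
excluded on $Y$. So we get $n=r|U_e|$ marked pencils to $\PP^1\setminus\mu_m$,
with $d(\rho)=1$.

To see that they are distinct, put $\alpha=-a_k/(b_ku)$ and
$J_k=b_k^{m-1}/(-a_k)^m$. Then $x=\alpha t+J_k(\alpha t)^{m+1}+\cdots$. If $x'$
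corresponds to $(k',u')$ and $c=\alpha'/\alpha$, then in $F[[x]]$
\[
x'=cx+c\,(c^mJ_{k'}-J_k)\,x^{m+1}+\cdots.
\]
If $x'$ is algebraic over $\CC(x)$, all these coefficients lie in $\CC$, by
Puiseux's theorem. The $J_k$ are algebraically independent, so $k=k'$ and
$c^m=1$. This means $u^m=u'^m$.

Finally $r\le n\le r\,2^{4mr}\le2^{5mr}$, and so
$d(\chi)\le2n/r\le10\,mn/\log_2n$.

\subsection{Characters whose depth is not attained}\label{sec-none}
Three examples complete the proof of Theorem~\ref{thm-attained}.

\begin{example}[Weight two only, $m\ge3$]
Let $\zeta$ have order $m$, and let $G$ act on $(\CC^*)^2$ by
$(x,y)\mapsto(\zeta x,\zeta^{-1}y)$. Let $Y$ be the complement of the $m$ lines
$\ell_j=1+\zeta^jx+\zeta^{-j}y=0$. Then $X=Y/G$ is the complement in $\PP^2$ of
three lines and a rational curve. The logarithmic differentials of $x$, $y$ and
the $\ell_j$ form a basis of $H^1(Y,\CC)$. So $\chi$ has depth one and weight
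two.

If there were a pencil with $d(\rho)>0$, both forms
$\eta_\pm=\sum_j\zeta^{\pm j}d\log\ell_j$ would come from it, and their product
would vanish. But the point $\ell_0=\ell_1=0$ of $\CC^2$ lies on no other line
$\ell_j=0$, since $xT^2+T+y$ has at most two roots. The double residue of
$\eta_+\wedge\eta_-$ at this point is $\zeta^{-1}-\zeta\ne0$.
\end{example}

\begin{example}[Weight one only, $m\notin\{2,3,4,6\}$]
Let $\Gamma$ be the smooth projective model of $y^2=x^m+1$, with $G=\mu_m$ acting
on $x$. The quotient $(\Gamma\times\Gamma)/G$ is birational to the surface
$y_1^2-1=t^m(y_2^2-1)$, where $t=x_1/x_2$. This is a conic over $\CC(t)$ with the
point $(1,1)$. Hence $(\Sym^2\Gamma)/G$ is unirational, and so rational. Identify
its function field with $\CC(\PP^2)$, and let $D$ be the branch curve of the
extension $\CC(\Sym^2\Gamma)$. We get a character $\chi$ of order $m$ on
$\PP^2\setminus D$, for which $(*)$ is vacuous. The form $dx/y$ shows that one is
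a weight of $\chi$.

On $\Sym^2\Gamma$, two linearly independent holomorphic $1$-forms have a non-zero
product. A pencil with $d_1(\rho)>0$ would give $\varphi(m)/2\ge2$ independent
forms with zero products, so there is no such pencil. By
Theorem~\ref{thm-attained}(3), two is not a weight of $\chi$. Hence there is no
pencil with $d_2(\rho)>0$ either.
\end{example}

\begin{example}[Both weights, $m=2$, without $(*)$]
Let $E$ be the elliptic curve $v^2=x^3-x$ and let $a\in E$ have infinite order.
Let $Z_\pm\subset E\times\PP^1$ be the graphs of the functions
$p\mapsto x(p\mp a)$. They are exchanged by $\sigma(p,y)=(-p,y)$. Put
\[
Y=\bigl((E\setminus E[2])\times\CC\bigr)\setminus(Z_+\cup Z_-).
\]
Then $X=Y/\langle\sigma\rangle$ is the complement in $\PP^2$ of four lines and a
curve birational to $E$. The curves $Z_+$ and $Z_-$ are homologous, and the other
boundary components are $\sigma$-invariant. So $d_1(\chi)=2$ and $d_2(\chi)=1$.

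A pencil to a curve of positive genus factors through $E$, so its classes have no
residue along $Z_+$. For a pencil to a rational curve, the anti-invariant classes
are spanned by forms $d\log u$, where $u$ is invertible on $Y$ and
$u\cdot\sigma^*u$ is constant. The divisor of such a function is $k(Z_+-Z_-)$.
Restricting it to $E\times\{\infty\}$ gives $4ka=0$ in $E$, so $k=0$ and $u$ is
constant. Thus all marked pencils together span only two of the three dimensions
of $H^1(X,\chi)$.
\end{example}

\end{document}
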